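# Online Vertex Cover on Weighted Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online vertex cover on forests with arbitrary vertex weights, where the edges arrive one at a time. For unit weights, Baligács et al. gave an $\frac{11}{6}$-competitive fractional algorithm, and Bosek et al. improved the ratio to $\frac74$. We remove the assumption of unit weights. We give a $\frac{23}{12}\approx1.917$-competitive fractional algorithm, a $1.958$-competitive randomized integral algorithm, and a lower bound above $1.9$ for both kinds of algorithm.

In two cases we determine the optimal fractional ratio exactly. On growing trees it is the constant $1.9007\ldots$ of Wang and Wong. When the tree is known in advance but the sequence of edges is not, it is a strictly larger constant $\rho^*<1.909$, which we characterize by an integral inequality. We also disprove the conjecture of Baligács et al. that integral incremental vertex cover on forests admits the ratio $\frac32$.

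## 1 Introduction and Related Work

In online vertex cover with edge arrivals, the vertices of a graph are given and its edges are revealed in an adversarial order. The algorithm has to keep all revealed edges covered, and it can never take back what it has bought. We consider the weighted problem, in which vertex $v$ costs $w_v$. Already on a star, this contains the ski-rental problem.

The primal-dual algorithm of Bar-Yehuda and Even [2] works online and is $2$-competitive. Tang and Zhang [9] showed that this is optimal under edge arrivals, even for fractional covers of unweighted bipartite graphs. Under vertex arrivals, Wang and Wong [10] obtained the fractional ratio $\rho_{\mathrm{WW}}=1.9007\ldots$. Lu [8] proved that this is optimal on bipartite graphs, and that randomized integral algorithms cannot beat $2$ there.

For forests under edge arrivals, Baligács et al. [1] broke the barrier of $2$ with an $\frac{11}{6}$-competitive fractional algorithm. Bienkowski [3] improved the ratio to $4-\sqrt5$, and Bosek, Gutowski, Putra and Zych-Pawlewicz [4] to $\frac74$. The latter paper also reports a lower bound of about $1.691$, due to Bromblik. All these results concern unit weights. To our knowledge, no ratio below $2$ was known for weighted forests.

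We extend the online theorem of [1] to arbitrary weights, with ratio $\frac{23}{12}$ for fractional covers (Theorem 5) and $1.958$ for randomized integral covers (Theorem 7). Neither $\frac{11}{6}$ nor $\frac74$ can survive this extension. Indeed, we show that the optimal fractional ratio $\rho_{\mathrm{forest}}$ on weighted forests satisfies
$$1.9007<\rho_{\mathrm{WW}}<\rho^*\le\rho_{\mathrm{forest}}<\tfrac{23}{12}.$$
Here $\rho^*$ is the exact optimal ratio when the underlying tree is known in advance, or when each edge arrives with its parent end marked (Theorem 12). The constant $\rho_{\mathrm{WW}}$ is the exact optimal ratio on growing trees (Theorem 14). We do not determine $\rho_{\mathrm{forest}}$ exactly: a gap of less than $0.016$ remains. For unit weights we do not lower the ratio $\frac74$, but we extend it to edges with integer demands (Corollary 8).

Our algorithms build on several earlier ideas. The value of a vertex is a function of its load in a matching, and this function vanishes for small loads, as in [4]. The analysis roots the forest in hindsight, as in [1, 5]. The analyses in [3, 4] keep the same surplus in every component with an edge, whereas we need a reserve at every vertex that scales with its weight. Our rounding uses the independence of different components, as was done for matchings in [4, 7].

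Our lower bound follows Yao's principle. Its main ingredient is a recursive adversary whose optimal cover is decided gradually by random walks. Its last step, which forces the algorithm to pay for that cover, is a version of the extension argument in [8, 10].

Baligács et al. [1] also introduced an incremental model, in which the whole sequence is known in advance. They proved that the optimal fractional ratio on unweighted forests is $\frac32$, and conjectured that an integral algorithm attains it. Section 4 gives a counterexample.

## 2 Online Weighted Vertex Cover Algorithms

The vertex set $V$ and the weights $w_v>0$ are given, and the edges of a forest on $V$ arrive one at a time. A *fractional algorithm* maintains nondecreasing values $y_v\in[0,1]$ with $y_u+y_v\ge1$ for every revealed edge $uv$. Its cost is $\mathrm{ALG}=\sum_v w_vy_v$. It is *$\rho$-competitive* if $\mathrm{ALG}\le\rho\cdot\mathrm{OPT}$ at all times, where $\mathrm{OPT}$ is the minimum weight of a vertex cover of the revealed edges.

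An *integral* algorithm uses only the values $0$ and $1$. For randomized algorithms we consider the expected cost against an oblivious adversary. Taking expectations turns a randomized algorithm into a deterministic fractional one of the same cost. We write $x^+=\max(x,0)$.

We use weak duality in the following form. Given numbers $m_e\ge0$ on the edges, the *load* of $v$ is $\sum_{e\ni v}m_e$. If every vertex $v$ has load at most $\rho w_v$, then $\sum_e m_e\le\rho\cdot\mathrm{OPT}$.

### 2.1 A 23/12-competitive fractional algorithm

The algorithm has two parameters: a number $b>0$ and a continuous nonincreasing function $p\colon[0,1]\to[0,\infty)$. We set $p(x)=p(0)$ for $x<0$, and define
$$\varphi(x)=\int_{-b}^x(1+p),\qquad c=b(1+p(0)),\qquad G(s)=c+\int_0^sp.$$
Note that $\varphi(1)=1+G(1)$.

**Definition 1 (Reserve algorithm).** Every vertex $v$ has a *level* $x_v\in[-b,1]$, determined by the rule that its load equals $w_v\varphi(x_v)$. Its value is $y_v=x_v^+$. When an edge $e=uv$ arrives, increase $m_e$ from $0$ until $y_u+y_v\ge1$.

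The increase stops at the latest when one of the two levels reaches $1$. Hence the algorithm maintains a nondecreasing fractional cover, and the load of $v$ never exceeds $(1+G(1))w_v$.

The *reserve* of $v$ is
$$a_v=w_v(x_v+b-y_v)=w_v\min(x_v+b,\,b).$$
It is nonnegative and never decreases. The next lemma uses it to pay for the edge from $v$ to its parent, whichever edge that turns out to be. The lemma does not depend on the stopping rule.

**Lemma 2.** *Suppose that whenever an edge raises the level of an endpoint from $t$ to $s>t^+$, there is a number $q\ge0$ such that the new level $r$ of the other endpoint satisfies $p(r)\ge q$, and*
$$s-t-b\le q\Bigl(b+\int_t^sp\Bigr).\tag{1}$$
*Then $\mathrm{ALG}\le(1+G(1))\,\mathrm{OPT}$.*

*Proof.* Let $e=uv$ raise the levels of its endpoints by $\delta_u$ and $\delta_v$. We claim that, for either choice of the endpoint $v$,
$$w_u\delta_u+w_v\delta_v\le m_e+a_v,\tag{2}$$
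where $a_v$ is taken just after $e$ is processed.

We may assume $m_e>0$. Let the level of $v$ rise from $t$ to $s$. If $s\le0$, then $w_v\delta_v\le w_v(s+b)=a_v$ and $w_u\delta_u\le m_e$, so (2) holds.

If $s>0$, then $a_v=bw_v$. Since $p$ is nonincreasing, $w_u\delta_u\le m_e/(1+q)$. By (1),
$$(1+q)\,w_v(s-t-b)\le q\,w_v\Bigl(s-t+\int_t^sp\Bigr)=q\,m_e .$$
So $w_v\delta_v-a_v\le qm_e/(1+q)$, and (2) follows.

Now fix a time and root each component arbitrarily. Apply (2) to every edge, with $v$ its child end. Each vertex is the child end of at most one edge, and reserves do not decrease. Therefore
$$\sum_vw_v(x_v+b)\le\sum_em_e+\sum_va_v .$$
This says that $\mathrm{ALG}\le\sum_em_e$, and weak duality completes the proof. ∎

We choose $p$ to be linear between the nodes $0,\,0.05,\,0.15,\,0.3,\,0.5,\,0.7,\,0.85,\,0.95,\,1$. Then (1) can be verified at the nodes alone. For later use, we allow arbitrary $b,c\ge0$ in this verification. Define
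$$K(q)=\int_{-b}^1(qp(x)-1)^+\,dx,\qquad M(s)=p(1-s)\,G(s)-s-K\bigl(p(1-s)\bigr).$$
For consecutive nodes $s_0<s_1$, let
$$D=\tfrac14\bigl(p(1-s_1)-p(1-s_0)\bigr)\bigl(G(s_1)-G(s_0)\bigr).$$

**Observation 3.** *If $\min(M(s_0),M(s_1))\ge D$ for all consecutive nodes, then for all $s\in[0,1]$ and $t\in[-b,s]$,*
$$s-t-b\le p(1-s)\Bigl(c-bp(0)+\int_t^sp\Bigr).$$

*Proof.* Let $s=(1-\theta)s_0+\theta s_1$ with $\theta\in[0,1]$. The nodes are symmetric about $\frac12$, so $q=p(1-s)$ is affine in $\theta$. The function $G$ is concave and $K$ is convex. Replacing both by their chords gives
$$M(s)\ge(1-\theta)M(s_0)+\theta M(s_1)-4\theta(1-\theta)D\ge0 .$$
Hence $qG(s)-s\ge K(q)\ge\int_{-b}^t(qp-1)$, which rearranges to the claim. ∎

**Observation 4.** *The hypothesis of Observation 3 holds for $b=0.06$, $c=b(1+p(0))=0.138$, and the function $p$ in Table 1.*

*Proof.* The table lists $G$ exactly, $K$ and $D$ rounded up, and $M$ rounded down. Each integral is a sum of areas of trapezoids and triangles. The entry $D$ belongs to the interval between its row and the next, and it is at most the value of $M$ in both rows. ∎

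| $s$ | $p(s)$ | $G(s)$ | $K(p(1-s))$ | $10^4M(s)$ | $10^4D$ |
|---|---|---|---|---|---|
| 0 | 1.300 | 0.138 | 0 | 41 | 40 |
| 0.05 | 1.180 | 0.2 | 0 | 64 | 62 |
| 0.15 | 1.054 | 0.3117 | 0 | 64 | 61 |
| 0.3 | 0.936 | 0.46095 | 0 | 65 | 61 |
| 0.5 | 0.804 | 0.63495 | 0.00325 | 72 | 49 |
| 0.7 | 0.665 | 0.78185 | 0.02567 | 61 | 26 |
| 0.85 | 0.502 | 0.869375 | 0.06272 | 36 | 13 |
| 0.95 | 0.282 | 0.908575 | 0.12013 | 19 | 3 |
| 1 | 0.030 | 0.916375 | 0.18857 | 27 | |

*Table 1. Parameters of the Reserve algorithm.*

**Theorem 5.** *With these parameters, the Reserve algorithm is $\frac{23}{12}$-competitive on forests with arbitrary vertex weights.*

*Proof.* Suppose that an edge raises one level from $t$ to $s>t^+$. The two new values sum to exactly $1$, so the other level is at most $1-s$. By Observations 3 and 4, the hypothesis of Lemma 2 holds with $q=p(1-s)$. The ratio is therefore at most $1+G(1)=1.916375<\frac{23}{12}$. ∎

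### 2.2 A 1.958-competitive randomized integral algorithm

For integral covers we change the stopping rule. When $e=uv$ arrives, put $d=(1-y_u)(1-y_v)$, and increase $m_e$ until $y_u+y_v$ has grown by $d$. Since $d\le\min(1-y_u,1-y_v)$, no level exceeds $1$.

We also maintain a random set $S$, initially empty. Let $d_u$ and $d_v$ be the increases of $y_u$ and $y_v$. If neither endpoint is in $S$, we add $u$ with probability $d_u/d$, and otherwise we add $v$. Different edges use independent coins.

**Lemma 6.** *The set $S$ is a vertex cover, and $\Pr[v\in S]=y_v$ for every vertex $v$.*

*Proof.* We use induction on the edges. Before $uv$ arrives, its endpoints lie in different components, so the events $u\notin S$ and $v\notin S$ depend on disjoint sets of coins. Both occur with probability $d$. Hence $u$ is added with probability $d_u$ and $v$ with probability $d_v$, and afterwards the edge is covered. ∎

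**Theorem 7.** *There is a randomized integral algorithm with competitive ratio $1+\frac56\,2^{1/5}<1.958$ on forests with arbitrary vertex weights.*

*Proof.* Let $A=2^{1/5}$ and $p(x)=A\sqrt{1-x}$, and choose $b$ so that $b(1+A)=A/6=1/(3A^4)$. Then
$$G(s)=\tfrac A6\bigl(5-4(1-s)^{3/2}\bigr),\qquad G(1)=\tfrac56A.$$
By Lemma 6, it suffices to verify the hypothesis of Lemma 2.

Let an edge raise one level from $t$ to $s>t^+$, and the other from $r_0$ to $r$. The stopping rule gives $r^++s=1+r_0^+t^+\le1+r^+t^+$. Hence
$$r\le R:=\frac{1-s}{1-t^+}\in[0,1),$$
and we take $q=p(R)$. For fixed $s$, inequality (1) is affine in $t\in[-b,0]$. So it is enough to consider $t=-b$ and $t\ge0$.

*Case 1: $t=-b$.* Here (1) reads $s\le p(1-s)G(s)$. As $6/A^2<4.55$, it suffices to show that $5-4(1-s)^{3/2}\ge4.55\sqrt s$. Since $\sqrt{1-s}\le1-s/2$, the left side is at least $1+6s-2s^2$. For $s\le0.4$, this is at least $1+5.2s\ge2\sqrt{5.2s}\ge4.56\sqrt s$. For $s\ge0.4$, it is at least $1.8+3.2s\ge4.8\sqrt s$.

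*Case 2: $t\ge0$.* Put $x=1-t$, so that $1-s=Rx$. For $\beta,\gamma>0$, the maximum of $\beta x-\gamma x^{3/2}$ over $x\ge0$ is $4\beta^3/(27\gamma^2)$. Thus
$$s-t-q\int_t^sp=(1-R)x-\tfrac23A^2\sqrt{1-R}\,(1-R^{3/2})\,x^{3/2}\le b(1+A)\Bigl(\frac{1-R}{1-R^{3/2}}\Bigr)^2.$$
We have $\frac{1-R^{3/2}}{1-R}=1+\frac R{1+\sqrt R}\ge1+\frac R2$, and convexity gives $(1+\frac R2)^{-2}\le1-\frac59R$. Since $A\le\frac54$, the right side is at most
$$b(1+A)\bigl(1-\tfrac59R\bigr)\le b\bigl(1+A(1-R)\bigr)\le b(1+q).$$
This is (1). ∎

These guarantees extend to edges with demands, by splitting variables into unary copies as in Hochbaum et al. [6].

**Corollary 8.** *Suppose that each edge $e=uv$ of a forest arrives with a demand $d_e\in\{1,\dots,L\}$, where $L$ is known, and that the values $y_v\ge0$ must satisfy $y_u+y_v\ge d_e$. Then the ratios of Theorems 5 and 7 remain achievable. For unit weights, the fractional ratio $\frac74$ is achievable.*

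*Proof.* Replace each vertex $v$ by copies $(v,1),\dots,(v,L)$ of weight $w_v$. When $e=uv$ arrives, reveal the edges from $(u,i)$ to $(v,d_e+1-i)$ for $1\le i\le d_e$. A cycle among the copies would project to a closed walk that never backtracks, so the copies form a forest.

Run a vertex cover algorithm on this forest, and let $y_v$ be the sum of the values of the copies of $v$. This meets all demands. By total unimodularity, the problem with demands has an integral optimal solution $z$. The set $\{(v,i):i\le z_v\}$ is a vertex cover of the copies of no greater cost, so the competitive ratio is preserved.

For unit weights, use the deterministic $\frac74$-competitive fractional algorithm for forests of [4, Theorem 1]. ∎

## 3 Optimal Ratios on Rooted and Growing Trees

In the *rooted model*, every edge arrives with one end marked as the child, and each vertex is the child end of at most one edge. In the *known-tree model*, the algorithm is given a weighted tree that contains all future edges, but it does not know which edges will arrive or in what order. An algorithm for the rooted model also works in the known-tree model. A lower bound in the known-tree model also holds in the rooted model and in the model of Section 2.

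A pair $(c,p)$ is *feasible* if $c\ge0$, the function $p\colon(0,1)\to[0,\infty)$ is nonincreasing and integrable, and
$$s-t\le p(1-s)\Bigl(c+\int_t^sp\Bigr)\qquad\text{for all }0\le t<s<1.\tag{3}$$
Its *value* is $c+\int_0^1p$. We define
$$\rho^*=1+\inf\Bigl\{c+\int_0^1p\;:\;(c,p)\text{ is feasible}\Bigr\}.$$
By Observation 3 with $b=0$, the pair in Table 2 is feasible. Hence $\rho^*\le1.90815$.

| $s$ | $p(s)$ | $G(s)$ | $K(p(1-s))$ | $10^4M(s)$ | $10^4D$ |
|---|---|---|---|---|---|
| 0 | 1.190 | 0.125 | 0 | 41 | 40 |
| 0.05 | 1.106 | 0.1824 | 0 | 63 | 62 |
| 0.15 | 1.013 | 0.28835 | 0 | 65 | 60 |
| 0.3 | 0.928 | 0.433925 | 0 | 63 | 55 |
| 0.5 | 0.830 | 0.609725 | 0 | 60 | 38 |
| 0.7 | 0.706 | 0.763325 | 0.00368 | 46 | 20 |
| 0.85 | 0.543 | 0.857 | 0.01608 | 20 | 10 |
| 0.95 | 0.309 | 0.8996 | 0.04232 | 26 | 2 |
| 1 | 0.033 | 0.90815 | 0.07696 | 37 | |

*Table 2. A feasible pair with $c=0.125$, rounded as in Table 1.*

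### 3.1 An algorithm for rooted forests

**Lemma 9.** *A feasible pair of value $\alpha$ yields a $(1+\alpha)$-competitive fractional algorithm in the rooted model.*

*Proof.* All values start at $0$. When an edge $e$ with parent $u$ and child $v$ arrives, increase $m_e$ until $e$ is covered. The parent rises so that $m_e=w_u\int(1+p)$, where the integral runs from its old value to its new one. The child stays fixed while $m_e\le cw_v$, and then rises so that $m_e=cw_v+w_v\int(1+p)$. A vertex is a child at most once, so the load of every vertex $v$ is at most $(1+\alpha)w_v$.

By weak duality, it remains to show that the cost grows by at most $m_e$. This is clear if at most one endpoint rises. Otherwise the child rises from $t$ to some $s<1$, and the parent ends at $1-s$. Put $q=p(1-s)$. The parent costs at most $m_e/(1+q)$. By (3), the child costs
$$w_v(s-t)\le\frac q{1+q}\,w_v\Bigl(s-t+c+\int_t^sp\Bigr)=\frac q{1+q}\,m_e .\qquad∎$$

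### 3.2 A matching lower bound

Fix $\alpha>0$. We construct a random adversary that ignores the answers of the algorithm, which we may assume to be deterministic and fractional.

The adversary gives each vertex $v$ that it creates a *belief* $\pi_v\in[0,1]$. This will be the probability that $v$ ends in the adversary's cover. The adversary obeys the following rules.

1. It reveals an edge $uv$ only if $u$ and $v$ lie in different components and $\pi_u+\pi_v=1$.
2. Beliefs lie in a finite grid that contains $0$ and $1$ and is symmetric about $\frac12$. A *move* of a component changes the common belief of one color class to the next higher or next lower grid point, with probabilities that preserve its expectation. The other class gets the complementary belief. The beliefs $0$ and $1$ never move.
3. A vertex may carry a *program*, which is a finite list of thresholds in $(0,1)$ with an action for each. When its belief first equals a threshold, the action is executed before its component moves again. Simultaneous actions are executed in any fixed order.
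4. In the end, all components are moved until every belief is $0$ or $1$.

Each construction below involves finitely many thresholds, and we take a grid that contains all of them. Every belief is a martingale that skips no grid point. So, given the past, a belief $\pi$ later reaches a grid point $\pi'>\pi$ with probability $\pi/\pi'$.

The final set $C=\{v:\pi_v=1\}$ is a vertex cover. We define the *payoff* of a vertex $v$ as $-\alpha w_v$ if $v\in C$, and as its final cost $w_vy_v$ otherwise. Our goal is a positive expected total payoff.

The *descendants* of an action are the vertices that it creates, the vertices created by their programs, and so on.

**Definition 10.** A pair $(P,z)$ with $P>0$ and $0<z\le1$ is a *probe* if, for every scale $\lambda>0$, there is an action with the following properties.

- It can be run at any vertex $u$ of belief $1/(1+P)$. It moves no previously existing belief, and $u$ is the only previously existing vertex to which it adds an edge.
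- It has a bounded number of descendants.
- For every algorithm, every past and every continuation that obeys the rules, the conditional expected total payoff of its descendants is at least $\lambda(z-\mathbb EY)$. Here $Y$ is the value of $y_u$ at the end of the action.

The next lemma builds probes from probes. For $n=1$, part (b) needs no earlier probe.

**Lemma 11.** *Let $P_1>\dots>P_n>P_{n+1}=0$ and $z_1,\dots,z_n\in(0,1]$, and put $Z=\sum_i(P_i-P_{i+1})z_i$.*

*(a) If all pairs $(P_i,z_i)$ are probes, then some adversary has expected total payoff at least $(Z-\alpha)/(1+P_1)$ against every algorithm.*

*(b) If $(P_i,z_i)$ is a probe for all $i\ne k$, and $Z\ge\alpha$, then $(1/P_k,z)$ is a probe whenever $0<z<1-z_k$.*

*Proof.* Let $\pi_i=1/(1+P_i)$, so that $\pi_1<\dots<\pi_{n+1}=1$. Create a vertex $v$ of weight $w$ and belief $\pi_1$, and put
$$\lambda_i=w\Bigl(1-\frac{\pi_i}{\pi_{i+1}}\Bigr)=w\pi_i(P_i-P_{i+1}).$$
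At threshold $\pi_i$, the program of $v$ runs the probe $(P_i,z_i)$ at $v$ with scale $\lambda_i$. Let $B_i$ be the event that this threshold is reached, and let $Y_i$ be the value of $y_v$ at the end of this action.

Given the past at that moment, the belief falls to $0$ before reaching $\pi_{i+1}$ with probability $\lambda_i/w$. In that case the payoff of $v$ is at least $wY_i$. These events are disjoint for different $i$, and the remaining event $v\in C$ has probability $\pi_1$. Since $\lambda_i\Pr[B_i]=w\pi_1(P_i-P_{i+1})$, the expected payoff of $v$ is at least
$$\sum_i\lambda_i\,\mathbb E[\mathbf 1_{B_i}Y_i]-\alpha w\pi_1=w\pi_1(Z-\alpha)+\sum_i\lambda_i\,\mathbb E\bigl[\mathbf 1_{B_i}(Y_i-z_i)\bigr].\tag{4}$$
By Definition 10, the descendants of the $i$-th action have expected payoff at least the negative of the $i$-th term in the last sum. Taking $w=1$ proves (a).

For (b), let $u$ have belief $1/(1+1/P_k)=1-\pi_k$, and choose $w$ so that $\lambda_k$ is the requested scale $\lambda$. A *trial* creates a vertex $v$ as above, except that its $k$-th action is to reveal the edge $uv$. The trial moves the component of $v$ until its belief is $\pi_k$ (a success) or $0$. After a success, $v$ keeps the rest of its program.

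The new action runs trials until one succeeds, but at most $N$ of them. Inequality (4) still holds for each trial. Hence each trial that is started contributes, together with its descendants, a conditional expected payoff of at least $\lambda\,\mathbb E[\mathbf 1_{B_k}(Y_k-z_k)]$.

At most one trial succeeds, and this happens with probability $\sigma=1-(1-\pi_1/\pi_k)^N$. In that trial the edge $uv$ must be covered, so $Y_k\ge1-Y$. As $Y\ge0$, the expected total payoff is at least $\lambda\bigl(\sigma(1-z_k)-\mathbb EY\bigr)$. For large $N$ we have $\sigma(1-z_k)\ge z$. ∎

**Theorem 12.** *The optimal competitive ratio of fractional algorithms is exactly $\rho^*$, both in the rooted model and in the known-tree model, and the infimum defining $\rho^*$ is attained. In particular, no fractional or randomized algorithm for weighted forests has ratio below $\rho^*$.*

*Proof.* Fix $\alpha>0$, and consider the probes obtained by finitely many applications of Lemma 11(b). This family is closed under lowering $z$. Let $\mathcal R$ be the union of the rectangles $(0,z]\times(0,P]$ over these probes. For $x\in(0,1)$, let
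$$p(x)=\inf_{0<z<x}\ \sup\{P:(P,z)\text{ is one of these probes}\},$$
where $\sup\emptyset=0$. Then $p$ is nonincreasing, and $\int_0^1p$ is the area of $\mathcal R$.

The area of a union of such rectangles is the supremum of the areas of its finite subunions. A finite union without redundant rectangles is a staircase, and its area is the quantity $Z$ of Lemma 11. We distinguish two cases.

*Case 1: $\int_0^1p>\alpha$.* Lemma 11(a) gives an adversary whose expected total payoff is at least some $\eta>0$ against every algorithm. After it finishes, attach to each $v\in C$ a new leaf of weight $w_v$. The algorithm pays at least $w_v$ on this pair of vertices, while $\mathrm{OPT}\le w(C)$. So $\mathrm{ALG}-(1+\alpha)\mathrm{OPT}$ is at least the total payoff.

All vertices that may ever be created form a fixed finite tree $T$: the parent of a trial vertex is the vertex at which its probe is run, and each possible final leaf is a child of its neighbor. Every revealed edge belongs to $T$. Thus even an algorithm that knows $T$ has ratio at least $1+\alpha+\eta/w(T)$.

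*Case 2: $c:=\alpha-\int_0^1p\ge0$.* Then $p$ is finite, and we show that $(c,p)$ is feasible. Let $0\le t<s<1$, and take any $h$ with $h(s-t)>c+\int_t^sp$. The union of $\mathcal R$ and $(0,s]\times(0,h]$ has area at least
$$\int_0^1p-\int_t^sp+h(s-t)>\alpha .$$
Choose a finite staircase of area greater than $\alpha$ from these rectangles. It must use the new rectangle, because $\mathcal R$ has area at most $\alpha$. By Lemma 11(b), the pair $(1/h,z)$ is one of our probes for all $0<z<1-s$. Hence $p(1-s)\ge1/h$. Letting $h$ decrease gives (3).

For $\alpha<\rho^*-1$, Case 2 is impossible, and Case 1 gives the lower bound. For $\alpha=\rho^*-1$, Case 1 is impossible, since Lemma 9 gives ratios arbitrarily close to $\rho^*$. So there is a feasible pair of value $\rho^*-1$, and Lemma 9 gives a $\rho^*$-competitive algorithm. ∎

### 3.3 Growing trees and the constant of Wang and Wong

A sequence of edges is a *growing tree* if every edge after the first attaches a new leaf to the revealed tree. The constant of Wang and Wong [10] is $\rho_{\mathrm{WW}}=1+\alpha_0$, where
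$$\alpha_0=\min_{a\ge0}\,(1+a)^{\frac{1+a}{1+2a}}\,a^{\frac a{1+2a}}=0.9007\ldots$$
The minimum is attained at $a\approx0.0998$. This constant comes from the following inequality and its solution, both of which are theirs. We include a proof by monotone iteration, a device also used by Lu [8].

**Lemma 13.** *Let $g\colon(0,1)\to(0,\infty)$ be measurable and satisfy*
$$g(z)+\int_0^{1-z}\frac{s}{g(s)}\,ds\le\alpha\qquad\text{for all }z\in(0,1).\tag{5}$$
*Then some continuous function $\hat g\ge g$ satisfies (5) with equality, and $\alpha\ge\alpha_0$.*

*Proof.* The operator that maps $g$ to the function $z\mapsto\alpha-\int_0^{1-z}s/g(s)\,ds$ preserves order. Its iterates starting from $g$ increase and are bounded by $\alpha$. By dominated convergence, they tend to a fixed point $\hat g$.

This function extends continuously to $[0,1]$, has $\hat g(1)=\alpha$, and satisfies $\hat g'(z)\hat g(1-z)=1-z$ on $(0,1)$. So $\hat g(z)\hat g(1-z)$ has derivative $1-2z$, and equals $(z+a)(1+a-z)$ for some $a\ge0$. Integrating $\hat g'/\hat g$ from $z=\frac12$ yields
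$$\hat g(z)=(z+a)^{\frac{1+a}{1+2a}}(1+a-z)^{\frac a{1+2a}}.\tag{6}$$
Hence $\alpha=\hat g(1)\ge\alpha_0$. ∎

**Theorem 14.** *On weighted growing trees, the optimal competitive ratio is exactly $\rho_{\mathrm{WW}}$, both for fractional and for randomized integral algorithms.*

*Proof.* For the upper bound, orient the first edge arbitrarily, and treat every later leaf as the child. The proof of Lemma 9 then needs (3) only for $t=0$. Take (6) with the minimizing $a$. This function is concave and nondecreasing, so $c=\hat g(0)$ and $p=\hat g'$ have the required properties, with value $\alpha_0$. The child has value $0$ when its edge arrives, so the two values grow by exactly $(1-y_u)(1-y_v)$ in total. Thus the rounding of Lemma 6 applies without loss.

For the lower bound, use only the probes obtained from Lemma 11(b) with $k=1$. Every trial then succeeds immediately, so the adversary reveals a growing tree. Suppose that some algorithm is $(1+\alpha)$-competitive, and define $p$ from these probes as in Theorem 12. Case 1 cannot occur, so
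$$g(s):=\alpha-\int_s^1p\ \ge\ \int_0^sp\ \ge\ s\,p(s).$$
Take $h>g(s)/s$. The rectangle $(0,s]\times(0,h]$ is higher than all rectangles of probes with $z>s$, and together with them it has area $sh+\int_s^1p>\alpha$. Lemma 11(b) therefore applies with $k=1$, and gives $p(1-s)\ge1/h$. It follows that $p(1-s)g(s)\ge s$. So $g$ is positive and satisfies (5), and Lemma 13 gives $\alpha\ge\alpha_0$. ∎

It is natural to ask whether $\rho_{\mathrm{WW}}$ is also the optimal ratio on all weighted forests. It is not.

**Theorem 15.** $\rho^*>\rho_{\mathrm{WW}}$.

*Proof.* Suppose otherwise. By Theorem 12, and after increasing $c$ if necessary, there is a feasible pair $(c,p)$ of value $\alpha_0$. Let $g(z)=c+\int_0^zp$. Taking $t=0$ in (3) gives $p(1-s)g(s)\ge s$, so $g$ satisfies (5) with $\alpha_0$. For the function $\hat g$ of Lemma 13,
$$\hat g(z)-g(z)=\int_0^{1-z}\Bigl(p(1-s)-\frac s{\hat g(s)}\Bigr)ds,$$
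and the integrand is nonnegative.

*Case 1: $g=\hat g$.* Then $p(1-s)=s/g(s)$ almost everywhere, and hence everywhere, since $p$ is monotone and $g$ is continuous. In particular, $p(0+)=1/\alpha_0>1$. But (3) now reads $p(1-s)\int_0^tp\le t$. Dividing by $t$ and letting $t\to0$ and $s\to1$ gives $p(0+)^2\le1$, a contradiction.

*Case 2: $g\ne\hat g$.* Then $g<\hat g$ on some interval $(0,z_0)$. By strict convexity of $1/x$, the function $(g+\hat g)/2$ satisfies (5) with $\alpha_0$, and with a uniform positive slack for $z\le\frac12$. Lower this function by a small $\varepsilon>0$ on $(\frac12,1)$. For $z>\frac12$, the left side of (5) drops by $\varepsilon$. For $z\le\frac12$, it grows by $O(\varepsilon)$. So (5) holds with $\alpha_0-\varepsilon$, contrary to Lemma 13. ∎

## 4 Incremental Vertex Cover

In the incremental model of [1], all weights are $1$ and the algorithm knows the whole sequence of edges. Its cover must still be nondecreasing, and its ratio is the maximum of $\mathrm{ALG}/\mathrm{OPT}$ over all times. The following example refutes the conjecture of [1] that an integral algorithm achieves $\frac32$ on forests.

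**Proposition 16.** *There is a growing tree on which every deterministic integral incremental algorithm has ratio at least $\frac{47}{31}>\frac32$.*

*Proof.* We modify the binary tree from the lower bound in [1]. The edges arrive in six phases.

1. The root gets two children.
2. Each of them gets two children. Call one of the four new vertices $u$.
3. The vertex $u$ gets one child $u'$. The other three get two children each. Call one of these six vertices $v$.
4. The vertex $u'$ gets one child $u''$, and $v$ gets one child $v'$. The other five get two children each.
5. These ten vertices get two children each. The vertex $v'$ gets one child $v''$, and each of $u$ and $u''$ gets a new leaf.
6. Each of the twenty children of the ten vertices gets a new leaf, and so do $v$ and $v''$.

The phases consist of $1,2,4,7,13,22$ vertex-disjoint stars, respectively.

After phase $i\le5$, the vertices at depths $i-1,i-3,\dots$ form a cover. These covers have sizes $1,2,5,9,17$. After phase 6 there is a cover of size $31$: take the two children of the root, the six vertices named in phase 3, the twenty vertices named in phase 6, and $u,u'',v''$. So an algorithm with ratio below $\frac{47}{31}$ holds at most $1,3,7,13,25,46$ vertices after the six phases.

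In the first three phases, it can afford exactly one vertex per star. It therefore takes the center of every two-edge star, and one of $u$ and $u'$.

In phase 4, it can add six vertices for seven stars. The only vertex of these stars that it may already hold is $u'$. So it holds $u'$ and not $u$, and it adds five centers and one of $v$ and $v'$.

In phase 5, it can add twelve vertices for thirteen stars, and the only vertex of these stars that it may already hold is $v'$. So it holds $v'$ and not $v$. It adds the ten centers and one vertex from each of the stars at $u$ and $u''$.

It now holds $25$ vertices, and none of them lies on the $22$ disjoint edges of phase 6. It thus ends with at least $47$ vertices, a contradiction. ∎

**Remark 17.** Proposition 16 concerns the ratio as defined in [1]. It does not rule out an integral guarantee of the form $\frac32\,\mathrm{OPT}+O(1)$.
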